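\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\ah}{\alpha_{\mathrm{hor}}}
\newcommand{\av}{\alpha_{\mathrm{ver}}}

\title{One stabilization for large genus Heegaard splittings of graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed totally orientable graph manifold with amalgamation genus $a(M)$. We give a short proof that a strongly irreducible Heegaard splitting of $M$ and an amalgamation along the JSJ tori become isotopic after one stabilization of the larger splitting, provided the larger genus is at least $12a(M)+11$. Derby-Talbot states this with no restriction on the genus. We do not recover that full statement: below our threshold we show only that the splittings become isotopic in genus $12(a(M)+1)$.
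\end{abstract}

\maketitle

\section{Introduction}

By the Reidemeister--Singer theorem \cite{Re,Si}, two Heegaard splittings of a closed 3-manifold have a common stabilization. Its genus may have to be much larger than both of the given genera \cite{Ba,HTT,Jo}. For totally orientable Seifert fibered spaces, however, Schultens \cite{S96} proved that it is enough to stabilize the larger splitting once. Derby-Talbot \cite[Theorem 1.1]{DT1} states the same conclusion for a closed totally orientable graph manifold, when one splitting is an amalgamation along the JSJ tori and the other is either such an amalgamation or strongly irreducible. His argument follows individual tubes through each kind of piece. We replace that analysis by two short combinatorial arguments, at the cost of a hypothesis on the genus. Definitions are given in Sections~\ref{sec:background} and~\ref{sec:amalgamations}.

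\begin{theorem}\label{main}
Let $M$ be a closed totally orientable graph manifold with nonempty system $\Theta$ of JSJ tori, and let $\Theta'$ be an amalgamatable modification of $\Theta$. Let $S$ and $\Sigma$ be Heegaard surfaces of $M$, with $\Sigma$ an amalgamation along $\Theta'$, and let $h$ be the larger of their genera.
\begin{itemize}
\item[1.] If $S$ is an amalgamation along $\Theta'$, then $S$ and $\Sigma$ become isotopic when stabilized to genus $h+1$.
\item[2.] If $S$ is strongly irreducible, then $S$ and $\Sigma$ become isotopic when stabilized to genus $\max\{h+1,\ 12(a(M)+1)\}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Two strongly irreducible Heegaard splittings of $M$, one of which has genus at least $12a(M)+11$, are isotopic after one stabilization of the larger.
\end{corollary}

\begin{remark}
Theorem~\ref{main} falls short of \cite[Theorem 1.1]{DT1}, which asserts genus $h+1$ in both cases. The two statements agree in case 1, and in case 2 when $h\ge 12a(M)+11$. I have not been able to prove the remaining finite range of genera; Section~\ref{sec:remaining} describes the obstacle. Manifolds with boundary, which \cite{DT1} also considers, are not treated here.
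\end{remark}

The idea is as follows. If $S$ has large genus, most of it consists of parallel sheets. We find a spine of one handlebody whose edges fall into a bounded number of \emph{bands} of parallel edges. The rectangles between parallel edges are themselves the edges of a graph. Each component of that graph costs one stabilization, and each independent cycle in it yields one destabilization. Taking the components with cycles first, we reduce every band to a single edge and never exceed the genus allowed by the theorem. What is left is visibly an amalgamation.

Stabilizing along a spanning arc, and then trading parallel arcs on vertical annuli for other spanning arcs, are ideas from \cite{DT1}; see also \cite{DT2,S96}. The argument for case 1 is essentially the one in \cite{DT1}. Lemma~\ref{trim} is a finite version of Gaboriau's theorem on independent generators for systems of isometries \cite{Ga}, and is in the spirit of the orbit counting of Agol, Hass and Thurston \cite{AHT}.

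Sections~\ref{sec:background} and~\ref{sec:amalgamations} collect the facts we need about splittings and amalgamations. Section~\ref{sec:active} bounds the part of $S$ that is not parallel. Section~\ref{sec:bands} contains the two combinatorial arguments, Section~\ref{sec:spine} constructs the spine, and Section~\ref{sec:proof} proves the main results.

\section{Background}\label{sec:background}

\subsection{Heegaard splittings}

For Heegaard surfaces $S$ and $S'$ we write $S\sim_n S'$ if both have genus at most $n$ and they become isotopic when stabilized to genus $n$. This relation is transitive and implies $\sim_{n+1}$. A splitting $V\cup_S W$ is \emph{strongly irreducible} if every essential disk of $V$ meets every essential disk of $W$.

Call a subcomplex $K\subset M$, of any dimension, a \emph{Heegaard complex} if its regular neighborhood $N(K)$ and its exterior are both handlebodies. We identify $K$ with the Heegaard surface $\partial N(K)$, which has genus $g(K)=1-\chi(K)$. Collapsing $K$ changes this surface by an isotopy.

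The first two parts of the next lemma are the usual innermost disk and outermost arc arguments. The third is the fact that Heegaard splittings of handlebodies are standard \cite{ST}, applied to the exterior of $K$.

\begin{lemma}\label{basic}\ 
\begin{itemize}
\item[1.] Cutting a handlebody along disjoint disks and incompressible annuli gives a union of handlebodies.
\item[2.] A nonempty family of disjoint incompressible annuli in a union $V$ of handlebodies has a \emph{spanning disk}: a disk with interior disjoint from the annuli, bounded by a spanning arc of one annulus and an arc in $\partial V$.
\item[3.] If $K$ and $K'$ are Heegaard complexes and $N(K')$ is obtained from $N(K)$ by attaching 1-handles, then $K'$ is a stabilization of $K$.
\end{itemize}
\end{lemma}

\begin{theorem}[{\cite[Lemma 1.1]{CG}}]\label{CG}
Given a Heegaard splitting of an irreducible manifold $E$, any family of disjoint compressing disks for $\partial E$ can be isotoped so that each disk meets the Heegaard surface in one circle and misses complete disk systems of both compression bodies.
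\end{theorem}

\subsection{Seifert fibered spaces}

A Seifert fibered space is \emph{totally orientable} if it and its base are orientable. Let $X$ be such a space, with nonempty boundary and not a solid torus. If $X$ has base $B$ and $k$ exceptional fibers, put
$$a(X)=\max\{k,1\}-\chi(B).$$
Choose one point on each circle of $\partial B$. Then $a(X)$ arcs with endpoints at these points cut $B$ into disks, each containing at most one cone point. Since $a(X)\ge\max\{1,|\partial X|-1\}$, we have $|\partial X|\le 2a(X)$.

\begin{theorem}[\cite{S95,S96}; \cite{ST} for $T^2\times I$]\label{seifert}
Consider the Heegaard splittings of $X$ that have all of $\partial X$ on one side. Their least genus is $a(X)+1$, and any two of them are isotopic after one stabilization of the larger.
\end{theorem}

\subsection{Graph manifolds}

From now on $M$ is closed, orientable and irreducible, its system $\Theta$ of JSJ tori is nonempty, and every component of $\overline{M-N(\Theta)}$ is a totally orientable Seifert fibered space. These components are the \emph{Seifert components}, and the components of $N(\Theta)$ are the \emph{edge manifolds}. Let $\alpha$ be the sum of $a(X)$ over the Seifert components. The last inequality above gives $|\Theta|\le\alpha$.

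\section{Amalgamations and amalgamation genus}\label{sec:amalgamations}

Suppose that a family of tori cuts $M$ into pieces $X_i$, colored \emph{lower} and \emph{upper} so that each torus has one color on each side. Take splittings $V_i\cup W_i$ of the pieces, with $\partial X_i\subset W_i$ for lower pieces and $\partial X_i\subset V_i$ for upper pieces. Extend the 1-handles of the upper $V_i$ vertically through collars of the tori and attach them to the lower $V_i$. The result is one side of a Heegaard splitting of $M$, the \emph{amalgamation} along the tori. It is well defined up to isotopy \cite[Proposition 3.1]{La}. Its genus satisfies $g-1=\sum(g_i-1)$, and stabilizing one piece stabilizes it.

An \emph{amalgamatable modification} $\Theta'$ is obtained by doubling as few tori of $\Theta$ as possible so that such a coloring exists. The \emph{amalgamation genus} $a(M)$ is the least genus of an amalgamation along $\Theta'$. If $q$ tori are doubled, Theorem~\ref{seifert} gives $a(M)=1+\alpha+q$. Hence
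\begin{equation}\label{alpha}
|\Theta|\le\alpha\le a(M)-1.
\end{equation}

\begin{lemma}\label{pieces}
Let $S$ and $S'$ be amalgamations along $\Theta'$, or both along $\partial N(\Theta)$, and let $h$ be the larger genus. Then $S\sim_{h+1}S'$.
\end{lemma}

\begin{proof}
Reversing the coloring only exchanges the two handlebodies, so we may assume that the colorings agree. Change the splitting of one piece at a time from that of $S$ to that of $S'$, beginning with the pieces where the genus does not go up. Every intermediate amalgamation has genus at most $h$. By Theorem~\ref{seifert}, consecutive ones are related by $\sim_{h+1}$.
\end{proof}

A \emph{spine} of a torus is a graph in it whose complement is an open disk.

\begin{lemma}\label{recognize}
If a graph $\Gamma$ is a Heegaard complex and contains disjoint spines of tori isotopic to the components of $\Theta$, one for each, then $\Gamma$ is an amalgamation along $\partial N(\Theta)$.
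\end{lemma}

\begin{proof}
We may assume that the union $\theta$ of these spines lies in $\Theta$. The surface $\partial N(\Gamma)$ is a Heegaard surface for the exterior $E$ of $\theta$. The manifold $E$ consists of the Seifert components with 1-handles attached, whose cocores are the disks $\Theta\cap E$. So $E$ is irreducible. By Theorem~\ref{CG}, after an isotopy $N(\Gamma)$ consists of $N(\theta)$ and 1-handles that miss $\Theta$, and the other handlebody $W$ meets $\Theta$ in disks.

In a Seifert component, these 1-handles and a collar of the boundary form one side of a Heegaard splitting, because the other side is a component of $W$ cut along disks. In an edge manifold, $N(\theta)$ is one side of a genus two splitting. The amalgamation of these splittings is $\Gamma$.
\end{proof}

\begin{lemma}\label{compare}
If $S$ is an amalgamation along $\partial N(\Theta)$ and $\Sigma$ is an amalgamation along $\Theta'$, then $S\sim_n\Sigma$ for $n=\max\{g(S),g(\Sigma),3a(M)\}+1$.
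\end{lemma}

\begin{proof}
By Lemma~\ref{pieces} we may replace $\Sigma$ by an amalgamation of genus $a(M)$. Up to isotopy, $\Sigma$ contains each torus of $\Theta$ minus some disks, so it contains a spine of each. Push these spines slightly into one handlebody and join each to the other handlebody by a short arc. This stabilizes $\Sigma$ exactly $2|\Theta|$ times. The result has genus at most $3a(M)$ by \eqref{alpha}, and it is an amalgamation along $\partial N(\Theta)$ by Lemma~\ref{recognize}. Apply Lemma~\ref{pieces} again.
\end{proof}

\section{The active component and parallel annuli}\label{sec:active}

For the rest of the paper $V\cup_S W$ is strongly irreducible. A surface in a Seifert fibered space is \emph{horizontal} if it is transverse to the fibers and \emph{vertical} if it is a union of fibers. An annulus in $T^2\times I$ is \emph{spanning} if it is incompressible and joins the two boundary tori.

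Our starting point, like that of \cite{DT1}, is Schultens' structure theorem. It is Theorem~1.1 of \cite{S04} together with Lemma~6.1, Proposition~7.5 and Lemma~7.10 there. These results are assembled in the following form in \cite[Section 4]{DT1}; our proofs use nothing else from \cite{DT1}.

\begin{theorem}[Schultens]\label{structure}
After an isotopy, $S$ meets $\partial N(\Theta)$ in essential curves and there is one \emph{active} Seifert component or edge manifold $C$ with the following properties. The surface $S$ meets every other Seifert component in a horizontal surface or in essential vertical annuli, and every other edge manifold in spanning annuli. Moreover, one of the following holds.
\begin{itemize}
\item[1.] $C$ is a Seifert component with a fiber $f$ such that $S$ is horizontal in $\overline{C-N(f)}$ and $S\cap N(f)$ is an annulus with core $f$.
\item[2.] $C$ is an edge manifold, and $S\cap C$ is obtained from disjoint incompressible annuli by attaching one tube. The annuli that do not meet the tube are spanning.
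\end{itemize}
\end{theorem}

Let $\X$ be the union of the Seifert components in which $S$ is horizontal, including $\overline{C-N(f)}$ in case 1. We want every torus of $\Theta$ to be parallel to a component of $\partial\X$. An inactive edge manifold contains a spanning annulus of $S$, since an incompressible torus cannot lie in a handlebody. If $S$ were vertical on both sides of it, the two fibrations would match, contrary to the minimality of $\Theta$. So only an active edge manifold can fail to meet $\X$. If that happens, add to $\X$ a thin collar of one component of $\partial C$, fibered by circles transverse to $S$.

Put $m=|\partial\X|$. Let $\ah\ge1$ be the sum of $a(X)$ over the components of $\X$, and let $\av$ be the sum over the Seifert components in which $S$ is vertical. Removing $N(f)$ or adding the collar raises the total by at most one, and we do at most one of these. Thus
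\begin{equation}\label{budget}
m\le 2\ah,\qquad \ah+\av\le\alpha+1\le a(M).
\end{equation}
The curves of $S\cap\partial\X$ are nontrivial in $\pi_1M$, since each is essential in an incompressible torus or parallel to $f$.

Let $Y=\overline{M-\X}$. A \emph{strip} is a component of $V\cap Y$ or $W\cap Y$ of the form $A\times I$, where $A$ is an annulus, $A\times\partial I\subset S$, and the two \emph{ends} $\partial A\times I$ lie in $\partial Y$. The surface $S$ cuts $\partial Y$ into annuli. Let $\lambda$ be the number of these that are not ends of strips.

\begin{lemma}\label{count}
We have $\lambda\le 6\av+6$ and $\chi(S\cap Y)\ge-2$.
\end{lemma}

\begin{proof}
The second claim holds because $S\cap Y$ consists of annuli and at most one tube.

The manifold $Y$ is a union of \emph{blocks}: vertical Seifert components, edge manifolds, and possibly $N(f)$. Define strips in a block in the same way as in $Y$. Start at an annulus counted by $\lambda$ and pass through strips of successive blocks. We arrive at a boundary annulus of some block that is not the end of a strip of that block, and different starting annuli lead to different final ones. So it suffices to count such annuli block by block.

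In a vertical component $X$, the surface $S$ projects to essential arcs that cut the base $B$ into regions. If a region $U$ meets $\partial B$ in $p(U)$ arcs and contains $k(U)$ cone points, put
$$w(U)=p(U)-2\chi(U)+2k(U).$$
Then $\sum w(U)=2(k-\chi(B))\le 2a(X)$. A disk without cone points has $p\ge2$. It gives a strip, with $w=0$, if $p=2$, and it satisfies $p\le3w$ otherwise. Every other region satisfies $p\le w$. Hence $X$ contributes at most $6a(X)$.

An inactive edge manifold contributes nothing, and $N(f)$ contributes two. In an active edge manifold, remove the tube. If no annulus is spanning, there are at most two annuli, and the contribution is at most four. Otherwise the annuli project to arcs in a base annulus, and $\sum w(U)=0$. All regions give strips except those that contain the tube or lie behind one of its feet. There are at most three of these, and for them $\sum p(U)=2\sum\chi(U)\le6$.
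\end{proof}

Exchanging $V$ and $W$ if necessary, we assume that the number $\ell$ of annuli counted by $\lambda$ that lie in $V$ satisfies $\ell\le\lambda/2$.

\section{Bands}\label{sec:bands}

\subsection{Reducing each band to one edge}

An \emph{edge} of a complex is a 1-cell that lies on no 2-cell.

\begin{definition}
Let $K$ be a Heegaard complex. A \emph{system of posts} for $K$ is a finite set of arcs, with endpoints at vertices of $K$ and otherwise disjoint from $K$ and from one another, such that $K$ together with any subset of them is a Heegaard complex.

A \emph{band} is a sequence of distinct edges $e_0,\dots,e_r$ of $K$, where $r\ge0$, together with 2-cells $R_1,\dots,R_r$ called \emph{rectangles}. The rectangle $R_i$ is attached along $e_{i-1}$, a post, $e_i$ and a post; the two posts may coincide. We call $e_i$ the \emph{top} of $R_i$.
\end{definition}

Fix a system of posts and a family of bands with no common edges. Assume that the interiors of the rectangles are disjoint from one another, from $K$ and from the posts. Let $K^*$ be obtained from $K$ by adding all the posts and deleting all the tops. Thus $K^*$ keeps one edge of each band.

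\begin{proposition}\label{bands}
$K^*$ is a Heegaard complex, and $K\sim_nK^*$ for $n=\max\{g(K)+1,\,g(K^*)\}$.
\end{proposition}

\begin{proof}
Let $G$ be the graph whose vertices are the posts and whose edges are the rectangles. For a subgraph $P\subset G$, let $K_P$ be the union of $K$ with the posts and rectangles of $P$. Working down each band from its last edge, collapse these rectangles through their tops, and call the result $K_P^*$. Then $K^*_\emptyset=K$ and $K^*_G=K^*$.

The union $K'$ of $K$ with the posts of $P$ is a Heegaard complex. The connected complex $K_P^*$ is obtained from $K'$ by deleting edges, so its neighborhood is a handlebody. Its exterior is that of $K_P$, which is the exterior of $K'$ cut along disks. This is a union of handlebodies with connected boundary, hence a handlebody. So every $K_P^*$ is a Heegaard complex.

We enlarge $P$ by three kinds of step.
\begin{itemize}
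\item[(a)] Add a post. Then $K_P^*$ gains an edge, which is a stabilization by Lemma~\ref{basic}(3).
\item[(b)] Add a new post and a rectangle joining it to a post of $P$. The new $K_P$ collapses to the old one through the new post, so this is an isotopy.
\item[(c)] Add a rectangle whose posts already lie in $P$. Then $K_P^*$ loses an edge, which is a destabilization by Lemma~\ref{basic}(3).
\end{itemize}
A component of $G$ is built by one step (a), steps (b) along a spanning tree, and one step (c) for each remaining edge. First build the components that are not trees. Each raises the genus by one and then lowers it by at least one, so the genus never exceeds $g(K)+1$. Then build the trees. Each raises the genus by one, until it reaches $g(K^*)$.
\end{proof}

\subsection{Forests made of intervals}

The next lemma will keep the number of bands small.

\begin{lemma}\label{trim}
Let $D$ be a finite graph and $\nu$ a permutation of its vertices. Suppose that the edges are partitioned into sequences, and that each sequence $e_1,\dots,e_r$ has vertices $u,v$ and signs $\epsilon,\epsilon'$ such that $e_i$ joins $\nu^{\epsilon i}(u)$ to $\nu^{\epsilon' i}(v)$. Then $D$ has a maximal forest that meets each sequence in an interval, possibly empty.
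\end{lemma}

\begin{proof}
Among the subgraphs that contain a spanning tree of every component of $D$ and meet every sequence in an interval, choose a minimal one, $T$. Define the \emph{depth} of an edge of $T$ to be its distance from the nearer end of its interval. An edge of depth zero lies on no cycle of $T$, since otherwise we could delete it.

Suppose that $T$ has a cycle. Among the edges on cycles choose one, $e$, of least depth $d\ge1$, and let $z$ be an embedded cycle through $e$. Let $e'$ be a neighbor of $e$ in its sequence that has depth $d-1$.

Both neighbors of every edge of $z$ lie in $T$. At either endpoint of the edge, one neighbor is displaced by $\nu$ and the other by $\nu^{-1}$. So we can walk around $z$, replacing $e$ by $e'$ and each later edge by the neighbor that starts where the previous replacement ended. After one circuit the sign of the displacement is either restored or reversed. In the second case we go around again, using the opposite neighbors. In both cases we obtain a closed walk in $T$.

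The edge $e$ is replaced by $e'$ exactly once. The other neighbor of $e'$, if it lies in $T$, has depth less than $d$ and so is not on $z$. Hence the closed walk crosses $e'$ exactly once, and $e'$ lies on a cycle. This contradicts the choice of $e$.
\end{proof}

\section{A spine with few bands}\label{sec:spine}

\subsection{The middle surface}

The manifold $V\cap\X$ is a product whose intervals are arcs of Seifert fibers. Let $F_\X$ be its middle surface. Orient the fibers in each component of $\X$. Following a fiber from a point of $F_\X$ to the next such point defines a homeomorphism $\nu$ of $F_\X$.

Extend $F_\X$ to a surface $F\subset V$ by adding the middle annulus of each strip of $V$ and, at each of the other $\ell$ boundary circles, a short annulus running into $Y$. Call these short annuli \emph{legs}. Let $V_0$ be the union of the components of $V\cap Y$ that are not strips, with the collars containing the legs removed. Then $V_0\cap F=\partial F$, and $V$ is a regular neighborhood of $V_0\cup F$. By Lemma~\ref{basic}(1), $V_0$ is a union of handlebodies. By Lemma~\ref{count},
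\begin{equation}\label{chi}
\chi(V_0)=\tfrac12\chi(S\cap Y)\ge-1.
\end{equation}

In the base of each component $X$ of $\X$, choose boundary points and $a(X)$ arcs as in Section~\ref{sec:background}. They pull back to a $\nu$-invariant cell structure on $F_\X$. The 1-cells over a given arc or boundary circle are permuted cyclically by $\nu$; call such a cycle a \emph{stack}. There are $\ah$ \emph{inner} stacks and $m$ \emph{boundary} stacks, one on each torus of $\partial\X$.

Let $L$ be the union of the $m$ fibers over the chosen boundary points. The vertices of $F_\X$ cut $L$ into arcs, which will be our posts. Consecutive 1-cells of a stack, together with two posts, bound a rectangle made of arcs of fibers.

On each torus of $\partial\X$, the map $\nu$ permutes the circles of $\partial F_\X$ cyclically. So we may \emph{mark} an interval of the boundary stack that contains exactly one 1-cell of each circle. Two strips of $V$ are \emph{consecutive} if a single strip of $W$ separates them and, at both ends, their marked cells are neighbors within the marked interval. This divides the strips of $V$ into linearly ordered \emph{families}. Along each family, label the ends of the strips consistently as first and second.

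\begin{lemma}\label{families}
There are at most $\lambda/2+m$ families.
\end{lemma}

\begin{proof}
Join adjacent strips of $V$ and $W$ into maximal chains. A chain that does not close up meets $\partial\X$ in two intervals of annuli, each followed in the direction of $\nu$ by an annulus counted by $\lambda$. So there are at most $\lambda/2$ such chains. The families arise by cutting the chains where a marked interval stops. This happens once on each torus, and it happens on every chain that closes up.
\end{proof}

In each middle annulus choose a spanning arc joining the initial vertices of its two marked cells, where the cells of a stack are oriented by the base circle. Make these choices in order along each family, so that consecutive arcs and two posts bound a rectangle in $Y$. In each leg choose a spanning arc from a vertex of $F_\X$ to $\partial F$. Call all these arcs \emph{cross arcs}. They extend the cell structure to $F$, with one 2-cell in each middle annulus and each leg.

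\subsection{Choosing the edges}

Let $D$ be the graph whose vertices are the 2-cells of $F_\X$. It has an edge dual to each 1-cell of an inner stack. It also has an edge for each strip of $V$, joining the 2-cells behind the two marked cells of that strip. Open each inner stack into a sequence at an arbitrary place. These sequences and the families satisfy the hypothesis of Lemma~\ref{trim}. Let $T$ be the resulting forest.

Let $\Lambda$ consist of the vertices of $F$ and all 1-cells not in $\partial F$, except for
\begin{itemize}
\item the inner 1-cells dual to edges of $T$;
\item the marked cell of each leg and the first marked cell of each strip;
\item the second marked cell of each strip that belongs to $T$.
\end{itemize}
The 2-cells of $F$ are glued along the omitted 1-cells in the pattern of a forest, with one tree for each component of $F$. Thus
\begin{equation}\label{disk}
\text{each component of $F$ meets $F-(\Lambda\cup\partial F)$ in one open disk.}
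\end{equation}
Let $\Lambda_1$ be obtained from $\Lambda$ by restoring one 1-cell of each boundary stack that was omitted entirely.

\begin{lemma}\label{few}
Using the rectangles described above, the 1-cells of $\Lambda_1$ can be partitioned into at most $12a(M)+9$ bands, with each restored cell forming a band by itself.
\end{lemma}

\begin{proof}
The complement of an interval in a cycle is an interval, so each inner stack needs at most one band. Each boundary stack needs at most one band for its unmarked cells or, if it has none, for its restored cell. The strips of a family that are not in $T$ form at most two intervals, so their second marked cells need at most two bands. The cross arcs of a family form one band, and the cross arc of each leg forms one.

By Lemma~\ref{families}, Lemma~\ref{count} and \eqref{budget}, the total is at most
\begin{align*}
\ah+m+3(\lambda/2+m)+\ell
&\le\ah+4m+2\lambda\\
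&\le 9\ah+12\av+12\\
&\le 12a(M)+9.\qedhere
\end{align*}
\end{proof}

\subsection{Collapsing onto the edges}

\begin{lemma}\label{collapse}
The complex $V_0\cup F$ collapses to $H\cup\Lambda$, where $H$ is obtained from $V_0$ by cutting along disks.
\end{lemma}

\begin{proof}
Suppose we have reached $H\cup\Lambda\cup F'$, where $F'$ is a nonempty union of components of $F$ and $\partial F'\subset\partial H$. A neighborhood of $H\cup F'$ is a union of handlebodies, since it is obtained from $V$ by removing 1-handles and balls. Write it as $H\cup J$, where $J$ is an $I$-bundle over $F'$.

A handlebody is not an $I$-bundle over a closed surface, so $H\cap J$ is a nonempty family of annuli. Their cores are nontrivial in $\pi_1M$, so they are incompressible and have a spanning disk $\Delta$. A fiber of an $I$-bundle cannot be homotoped into the horizontal boundary with its endpoints fixed, so $\Delta$ does not lie in $J$. Thus $\Delta$ is a disk in $H$ whose boundary meets $\partial F'$ once. We may assume that it misses the vertices of $\Lambda$.

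Collapse a neighborhood $\Delta\times I\subset H$ onto the union of $\Delta\times\partial I$ and the arc in which it meets $\partial F'$. This cuts $H$ along $\Delta$ and makes that arc a free face of one of the open disks in \eqref{disk}. Collapse that disk through the arc. This removes one component from $F'$, and we repeat.
\end{proof}

\begin{lemma}\label{posts}
Both $K=H\cup\Lambda$ and $K_1=V_0\cup\Lambda_1$ are Heegaard complexes, and the arcs of $L$ form a system of posts for each.
\end{lemma}

\begin{proof}
Let $\Pi$ be any set of arcs of $L$. Each meets $W$ in a spanning arc of one of the incompressible annuli $W\cap\partial\X$. The exterior of $V_0\cup F\cup\Pi$ is therefore obtained by cutting $W$ along the annuli that meet $\Pi$ and regluing along disks. By Lemma~\ref{basic}(1) it is a handlebody, so $V_0\cup F\cup\Pi$ is a Heegaard complex. The collapses of Lemma~\ref{collapse} do not involve $\Pi$, so $K\cup\Pi$ is one too.

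A neighborhood of $K_1\cup\Pi$ is obtained from a neighborhood of $K\cup\Pi$ by attaching 1-handles. Its exterior is obtained from the exterior of $V_0\cup F\cup\Pi$ by attaching one 1-handle for each open disk of $F-(\Lambda_1\cup\partial F)$. So both are handlebodies.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Case 1 is Lemma~\ref{pieces}.

In case 2, the complex $K$ represents $S$ by Lemma~\ref{collapse}. The rectangles of Lemma~\ref{few} lie between consecutive sheets of $F$. Their interiors are disjoint from one another, from $K_1$ and from $L$. By Lemma~\ref{posts} we may apply Proposition~\ref{bands} to both $K$ and $K_1$, using the same rectangles.

The neighborhood of $K_1^*$ is obtained from that of $K^*$ by attaching 1-handles, so $K_1^*$ is a stabilization of $K^*$ by Lemma~\ref{basic}(3). Therefore
$$S\sim_n K_1^*\qquad\text{for } n=\max\{g(S)+1,\ g(K_1^*)\}.$$
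The complex $K_1^*$ consists of $V_0$, the circles of $L$, and one edge from each band. By \eqref{chi} and Lemma~\ref{few},
$$g(K_1^*)\le 1-\chi(V_0)+(12a(M)+9)\le 12a(M)+11.$$

On each torus of $\partial\X$, the complex $K_1^*$ contains a fiber and at least one 1-cell of the boundary stack. Together these form a spine of the torus. Every torus of $\Theta$ is parallel to a component of $\partial\X$. Collapsing $V_0$ to a graph and applying Lemma~\ref{recognize}, we see that $K_1^*$ is an amalgamation along $\partial N(\Theta)$. Lemma~\ref{compare} now gives $K_1^*\sim_{n'}\Sigma$ for $n'=\max\{g(\Sigma)+1,\ 12(a(M)+1)\}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Theorem~\ref{main} to each of the two splittings, with $\Sigma$ an amalgamation of genus $a(M)$, and use transitivity.
\end{proof}

\section{The remaining genera}\label{sec:remaining}

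This section is commentary and makes no claim of proof.

Proposition~\ref{bands} uses only relations between two posts, and this is why each component of $G$ can be paid for separately. To lower the threshold toward $a(M)$, one would also have to use the regions in the vertical components that have three or more sides. A three-sided region relates three posts, and these may lie in three different components of $G$. The relation then becomes usable only after two of those components have been paid for. If many such regions join the same three components, two simultaneous stabilizations produce many destabilizations, while I see no way to obtain any of them from one.

The corresponding point in \cite{DT1} is the proof of Lemma~10.2. There a trivial tube found after two stabilizations is taken to contradict the maximality of what one stabilization achieves. I was not able to verify this step for the trivial tubes that arise from dual tube swaps in vertical components. For strongly irreducible $S$ and $h<12a(M)+11$, I have neither a proof that genus $h+1$ always suffices nor a counterexample.

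\end{document}
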